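# Infinite tower of percolation patterns in a kinetic replication model: exact mapping onto directed percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hidden percolation patterns of a one-dimensional replication process with parallel update are studied by rigorous methods. Simulations have found five such patterns in its active phase, with indices close to those of directed percolation (DP), and an infinite cascade has been conjectured. We prove the conjecture for this model. We construct infinitely many patterns, each defined by the filling of a finite block, whose connected nodes have exactly the law of directed site percolation. Their transitions are continuous and belong to the DP class. Their critical points are dense in a two-dimensional region that contains the whole interior of the active phase in the monotone sector of the model. In a larger region, the phase of a pattern can be given any prescribed shape, to any accuracy.

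## I. INTRODUCTION

The space-time history of a kinetic process with an absorbing state is a directed percolation landscape [1]. One can cut it into blocks, call some block fillings active, and ask whether the active blocks percolate. Timonin and Chitov found numerically that such patterns have their own critical points inside the active phase [2,3]. They conjectured that these transitions form infinite cascades.

For the replication model of Ref. [2], Ovchinnikov, Soldatov, Kapitan and Chitov [4] located five hidden phases and measured DP indices at their boundaries. They proposed an extension of the Janssen–Grassberger conjecture [5] to such transitions, and noted that the infinite cascade remained unproven. Their phase diagram has since been reproduced with neural networks [6].

The closest exact result we know of concerns independent, undirected site percolation [3, Sec. 5]. There, disjoint blocks are independent, so coarse graining only changes the occupation probability. In the replication model the blocks are correlated. The usual block constructions [7,8] bound a correlated process by DP from one side, which does not give the indices of a transition.

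In this paper we obtain an identity in place of a bound. It rests on two properties of the model:

1. The survival of a particle does not depend on its neighbors. An interval with filled endpoints therefore feels its surroundings only when it tries to grow.
2. Some local fluctuations disappear without affecting the future. They supply random numbers, readable from the landscape, with which the effect of the surroundings can be cancelled exactly.

The supply grows with the space-time area of the interval, while the demand grows only with its duration.

The conversion of random numbers uses the Bernoulli factories of von Neumann and his successors [9]. Drawing the randomness from the process itself is an idea from finitary coding [10]. Following a region that is insensitive to unknown surroundings is related to envelope automata [11].

## II. MODEL AND METHODS

The occupation numbers $n_{i,t}=0,1$, $i\in\mathbb Z$, are updated in parallel, independently given the preceding time slice. A filled site is called a particle. A site performs a *trial* of

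- kind 1 if it is filled;
- kind 2 if it is empty and has one filled neighbor;
- kind 3 if it is empty and has two filled neighbors.

It is filled at the next step if and only if it performs a trial and the trial succeeds. The success probabilities are [2,4]

$$x=(x_1,x_2,x_3)=\big(p,\;q,\;q(2-q)\big),\qquad 0<p,q<1. \tag{1}$$

For comparisons we also use arbitrary triples in $(0,1)^3$. Initially the sites are filled independently with a fixed density in $(0,1)$.

**Patterns.** A pattern consists of integers $X,T$ and a list of *active* fillings of the blocks

$$\Lambda_{j,k}=\{(i,t):\ |i-jX|<X,\ kT\le t\le (k+1)T\},\qquad j+k\ \text{even},\quad k\ge0. \tag{2}$$

The list is fixed: it does not change with the parameters and uses no external random numbers. The ancestors of the node $(j,k)$ are $(j\pm1,k-1)$. As in Ref. [4], an active node is *connected* if $k=0$ or if it has a connected ancestor.

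The order parameter $\tilde\rho(k)$ is the probability that a node of row $k$ is connected. The pattern percolates if $\tilde\rho(k)\not\to0$. All our active fillings contain particles, so our patterns can percolate only in the active phase.

Directed site percolation is the case of independent nodes, each active with probability $\tilde p$. Denote its order parameter by $\rho_{\rm DP}(k;\tilde p)$ and the limit as $k\to\infty$ by $\theta(\tilde p)$. The function $\theta$ is continuous, and is positive exactly when $\tilde p>\tilde p_c$ [8,12]. One has $1/2\le\tilde p_c\le3/4$, and the threshold of directed bond percolation is at most $2/3$ [13].

**The region $\mathcal R$.** Call a triple $y$ *additive* if $y_2\le y_3\le\min(y_1,2y_2)$. Call it *active* if the density of the $y$-process started from the full lattice does not tend to zero. An additive process is monotone, and is dominated by every process with $x\ge y$. Define the open set

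$$\mathcal R=\{(p,q):\ x>y\ \text{componentwise for some active additive }y\}. \tag{3}$$

This set contains two explicit regions.

- It contains every interior point of the active phase with $p\ge q(2-q)$, which is the sector where the model is monotone. Take for $y$ the triple (1) at a point of this sector with slightly smaller $p$ and $q$.
- It contains the square $p,q>2/3$, where monotonicity need not hold. Take $y=(z,z,z)$ with $2/3<z<\min(p,q)$. A nonempty pair $\{i-1,i\}$ fills site $i$ with probability $z$, and a nonempty pair $\{i+1,i+2\}$ independently fills $i+1$ with probability $z$. Nonempty pairs therefore dominate bond percolation with parameter $z$, so $y$ is active.

**The region $\mathcal S$.** By Ref. [14], for each $r$ there is $\epsilon_r>0$ with the following property. A sequence of events with dependence range $r+2$ and probabilities at least $1-\epsilon_r$ dominates independent events of probability $0.99$.

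A triple satisfies the *finite-size criterion* if there are integers $D,H$ and a nonempty set $G$ of words of length $2D$, each containing a particle, such that:

> Whenever $[-D,D)$ carries a word of $G$, whatever the rest of the configuration, both $[-2D,0)$ and $[0,2D)$ carry words of $G$ after $H$ steps with probability greater than $1-\epsilon_{\lceil H/D\rceil}$.

This is an open condition. Let $\mathcal S$ be the set of $(p,q)$ where it holds.

**Lemma 1.** (a) If $y$ is active and additive and $0<\varepsilon<1$, then $y'=y+\varepsilon(1-y)$ is additive, and every triple $x\ge y'$ satisfies the criterion. In particular, $\mathcal R\subset\mathcal S$.

(b) For each $p_0>0$ there is $q_0<1$ such that $[p_0,1)\times(q_0,1)\subset\mathcal S$.

Below, $W$ is a large eighth power of an even integer. A *gap* is a run of $W^{1/4}$ empty sites. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $\exp(-W^\gamma)$, for some $\gamma>0$ and all large $W$. Such bounds survive a union over polynomially many events. The positive constants $c,C$ do not depend on $W$.

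**Lemma 2.** On any compact set of triples satisfying the criterion, there are $c>0$ and an integer $\lambda$ such that, uniformly for large $W$:

(a) A single particle produces at least $W^{1/2}$ particles at time $W$ with probability at least $c$.

(b) If $[-W,W]$ initially holds at least $W^{1/2}$ particles, whatever the rest of the configuration, then w.o.p. $[-3W,3W]$ has no gap at any time $\lambda W\le t\le2\lambda W$.

Both lemmas use standard methods and are proved in Appendix A.

We also use an elementary fact, which we call *steering*. Every trial can have either outcome. So, starting from a given particle, any fixed word can be produced near it in bounded time, with probability at least $c$, whatever the surroundings. For particles far apart these events are conditionally independent. By the Chernoff bound, a positive fraction of them occur, except with probability exponentially small in their number.

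## III. RESULTS

### A. Tower of DP phases

**Theorem 1.** Let $K\subset\mathcal R$ be a closed segment on which one of $p,q$ has a fixed rational value. Let $s$ denote the other parameter, and let $J$ be any open interval of its values on $K$. There are a pattern, a polynomial $\tilde p(s)$ and a constant $w>0$ such that:

1. At every point of $K$, the connected nodes have exactly the law of the connected nodes of directed site percolation with parameter $\tilde p(s)$, started from an independent row of density $w\tilde p(s)$.
2. $\tilde p\,'(s)>0$ on $K$, and $\tilde p(s_c)=\tilde p_c$ at some $s_c\in J$.

The same holds, for another pattern, with $\tilde p\,'(s)<0$.

We first draw the consequences. The initial row is that of ordinary DP, thinned independently by the factor $w$. If a node is reached from $N$ initial nodes before thinning, it stays connected with probability $1-(1-w)^N$. A backward cluster that survives forever has size tending to infinity. Hence

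$$w\,\rho_{\rm DP}\big(k;\tilde p(s)\big)\le\tilde\rho(k)\le\rho_{\rm DP}\big(k;\tilde p(s)\big),\qquad \tilde\rho(\infty)=\theta\big(\tilde p(s)\big). \tag{4}$$

The pattern thus has exactly one transition on $K$, and it is continuous. Near $s_c$, the difference $\tilde p(s)-\tilde p_c$ is linear in $s-s_c$. Each of the indices $\alpha,\beta,\nu_\parallel,\nu_\perp,z$ therefore exists for the pattern whenever it exists for DP, and has the same value.

As an example, take the line $q=0.9$ examined in Ref. [4], the segment $0.7\le p\le0.95$, and disjoint intervals $J_1<J_2<\cdots$ in it. We obtain patterns $\Pi_1,\Pi_2,\dots$ with distinct critical points. With $P$ denoting ordinary percolation, increasing $p$ builds the infinite tower

$$P\to(P+\Pi_1)\to(P+\Pi_1+\Pi_2)\to\cdots. \tag{5}$$

Since $K$ and $J$ are arbitrary, exact DP critical points are dense in $\mathcal R$.

Sections III B–III E prove the theorem.

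### B. Colonies

A *colony* is a finite set of particles that includes every particle of its *hull* $[l,r]$, where $l$ and $r$ are its extreme members. The kinds of all trials in $[l,r]$ are determined by the colony, because $l$ and $r$ are filled. The outer sites $l-1$ and $r+1$ always perform trials, but their kinds depend on the surroundings.

To remove this dependence, set

$$S_m=\sum_{i=0}^m p^iq^{m-i},\qquad \kappa=pq\,\frac{S_{m-1}}{S_m}=p\Big(1-\frac{p^m}{S_m}\Big)=q\Big(1-\frac{q^m}{S_m}\Big). \tag{6}$$

Then $\frac{m}{m+1}\min(p,q)\le\kappa<\min(p,q)$. A *ticket* is a random vector $(\chi_1,\chi_2,\chi_3)\in\{0,1\}^3$ with

$$\Pr(\chi_e=1)=\kappa/x_e,\qquad e=1,2,3. \tag{7}$$

A nonempty colony is updated as follows. All particles found in $[l,r]$ at the next time belong to it. Each outer site spends one fresh ticket, and is admitted if its trial, of kind $e$, succeeds and $\chi_e=1$. The result is again a colony. The underlying process is not changed, since we only select some of its particles.

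An outer site is admitted with probability $x_e\cdot\kappa/x_e=\kappa$, whatever $e$ is. With independent tickets, a colony is therefore a Markov chain whose transition probabilities do not depend on its surroundings.

By (3) and Lemma 1, we can fix an additive $y'$ that satisfies the criterion and has $y'<x$ at the lower end of $K$, hence on all of $K$. Since $y'_2\le y'_1$, we have $y'_2<\min(p,q)$. Fix $m$ so that $\kappa>y_2'$ on $K$. Comparing success probabilities site by site shows that a colony dominates the $y'$-process started from any subset of it.

### C. Tickets from local fluctuations

Call a particle *isolated* if the four sites on each side of it are empty. An isolated particle at $(i,t)$, with $t$ even, starts a *flicker* if:

- at time $t+1$, the interval $[i-3,i+3]$ contains exactly one particle, necessarily at $i+\sigma$ with $\sigma\in\{-1,0,1\}$;
- at time $t+2$, the interval $[i-2,i+2]$ is empty.

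We call $\sigma$ the *symbol* of the flicker. Whatever the surroundings, an isolated particle starts a flicker with symbol $\sigma$ with probability

$$(1-p)(1-q)^3\times\begin{cases}p(1-q),&\sigma=0,\\ (1-p)q,&\sigma=\pm1.\end{cases} \tag{8}$$

Changing $\sigma$ alters only three sites at time $t+1$. In the probability of the whole history, it affects only the factors of these three sites and of the five sites at time $t+2$. The product of those factors is (8). Distinct flickers involve disjoint sets of factors, since isolated particles are at least five sites apart.

Consequently, given the rest of the history, the symbols are independent, with

$$\Pr(\sigma=0)=u=\frac{p(1-q)}{p(1-q)+2(1-p)q},\qquad \Pr(\sigma=\pm1)=\frac{1-u}{2}. \tag{9}$$

**Lemma 3.** There are an integer $d$ and a function of $d$ independent symbols, not depending on $s$, whose value is either "void" or a vector in $\{0,1\}^3$. On $K$ it is non-void with probability at least $c$. Conditioned on being non-void, it is a ticket.

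*Proof.* Consider the laws that can be obtained in this way from finitely many symbols. This class is closed under independent products, under taking functions, and under conditioning on events of positive probability.

A symbol conditioned to be nonzero is a fair bit. Every rational law is therefore in the class, including a coin for the fixed parameter. We next obtain a coin for the other parameter.

- If $q$ is fixed, take a symbol and a $q$-coin $\zeta$. The events $\{\sigma=0,\zeta=1\}$ and $\{\sigma=1,\zeta=0\}$ have odds $p:(1-p)$.
- If $p$ is fixed, take a symbol and a $p$-coin $\zeta$. The events $\{\sigma=1,\zeta=1\}$ and $\{\sigma=0,\zeta=0\}$ have odds $q:(1-q)$.

Now choose $I$ uniformly in $\{0,\dots,m\}$ and toss $m$ coins of each type. Condition on the first $I$ of the $p$-coins and the first $m-I$ of the $q$-coins showing 1. Then $\Pr(I=i)=p^iq^{m-i}/S_m$.

Independently, let $\zeta'$ be the first of two $q$-coins conditioned not both to show 0. Then $\Pr(\zeta'=1)=x_2/x_3$. By (6), the vector

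$$\chi_1=\mathbf 1_{I<m},\qquad\chi_2=\mathbf 1_{I>0},\qquad\chi_3=\zeta'\chi_2$$

satisfies (7). The non-void probability is positive and continuous on the compact set $K$. ∎

### D. The pattern and the exact mapping

Take $\lambda$ from Lemma 2 for the triple $y'$, and put

$$X=8W^6,\qquad T=10\lambda W^6,\qquad t_0=W+2. \tag{10}$$

Two further constants, an integer $h$ and $\tau\in(0,1)$, are chosen in Sec. III E.

Use coordinates $|i|<X$, $0\le t\le T$ in a block. The two intervals $|i\pm X/2|\le W^5$ are its *inputs* at $t=0$ and its *outputs* at $t=T$. Each input of a node is an output of one of its ancestors.

An interval is *rich* if it contains $W^3+W$ isolated particles, together with their empty flanks, at mutual distances greater than $3W$.

A node with no rich input is inactive. If the left input is rich, apply the procedure below. If only the right input is rich, apply its mirror image. Simultaneous operations are ordered from left to right.

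1. **Initial tickets.** Take the lexicographically first family of particles that makes the input rich. Its first $W^3$ members are *sources* and the other $W$ are *seeds*. At $t=2$, collect the symbols of the flickers started by the sources. Set aside the first $h$ and put the others in a queue. Consecutive groups of $d$ queued symbols are converted by Lemma 3. The resulting tickets are spent in order.

2. **Choice of a colony.** Each seed whose site is also filled at $t=1,2$ founds a one-particle colony at $t=2$. Update these colonies until $t_0$; they are too far apart to meet. Keep the first one that then has at least $W^{1/2}$ particles. Let $o$ be the position of its seed.

3. **Growth.** Update this colony until $T$, admitting no site outside $o+[-X/4,5X/4]$. Suppose a flicker starts at a time $t\ge t_0$, and its nine sites $[i-4,i+4]$ lie in the interior of the hull at both times $t$ and $t+1$. Then append its symbol to the queue at time $t+2$.

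4. **Success.** The procedure succeeds if $h$ symbols were set aside, a colony was kept, a ticket was available whenever needed, and at time $T$ the following holds. The hull covers $o+[-X/8,9X/8]$, and every subinterval of this range with $2W^5+1$ sites is rich.

The node is **active** if the procedure succeeds and at least $\tau h$ of the symbols set aside are zero.

The procedure is deterministic and reads only sites of the block, so it defines a pattern. Both outputs lie in $o+[-X/8,9X/8]$ for every possible $o$. Thus *both outputs of an active node are rich*.

**Lemma 4.** There is a function $\Phi(s)$ with the following property. Given any history up to time $kT$, the nodes of row $k$ that have a rich input are active independently, each with probability

$$\tilde p(s)=\Phi(s)B(u),\qquad B(u)=\sum_{i\ge\tau h}\binom hi u^i(1-u)^{h-i}. \tag{11}$$

Here $\Phi$ is the probability that the procedure succeeds.

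*Proof.* Fix the configuration at time $kT$ and finitely many such nodes.

*The symbols can be treated as external.* Consider the symbols collected at time $t+2$. Changing them alters no even time slice and no other flicker. It also alters no hull, no outer trial and no seed. Hence it changes neither the set of collected flickers nor any decision taken so far.

By Sec. III C, given the rest of the history up to $t+2$, these symbols are independent with law (9). Replacing them by fresh samples therefore preserves the law of that history. It leaves the slice $t+2$, and so the future evolution, unchanged.

Make this replacement at each collection time. It follows that the joint law of the activities is the same as if each node read its symbols from its own i.i.d. list, independent of the process. We use this description from now on.

*The surroundings drop out.* Reveal in advance which groups of each list are void. Given these labels, the history up to time $t$ and the spent tickets, the unspent tickets are independent and satisfy (7).

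Define the *record* of a node at time $t$ to consist of:

- the void labels;
- which sources flickered and which seeds founded colonies;
- the history of each colony up to $t$, in coordinates relative to its own seed.

In the first two steps, each source flickers with the probability obtained by summing (8), and each seed founds a colony with probability $p^2$. These events are independent, and their probabilities do not depend on the surroundings.

At later times, the record determines the number of available tickets and the kinds of the trials inside the hulls. It also determines which flickers have been collected, since these lie inside the hull. Each permitted outer site is admitted with probability $\kappa$.

Given the whole past, the next entry of the record thus has a law that depends only on the record. Different nodes use different trials and different tickets, so their next entries are conditionally independent. The records are therefore independent copies of one Markov chain, up to reflection.

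Success is a function of the record, so it has a probability $\Phi(s)$ that does not depend on the initial configuration. The values of the $h$ symbols set aside are independent of all records. This gives (11). ∎

A node with a connected ancestor has a rich input. By Lemma 4, such nodes become connected independently with probability $\tilde p(s)$, whatever the past. No other node of a row $k\ge1$ becomes connected. This is exactly the rule of directed site percolation.

The blocks of row 0 are disjoint. They have a rich input independently, with a probability $w>0$ that does not depend on $s$. This proves part 1 of Theorem 1.

### E. The critical point

Appendix B shows that, for fixed $h$ and uniformly on $K$,

$$1-\Phi(s)\le\exp(-W^\gamma). \tag{12}$$

Fix one initial configuration with a rich input. Then $1-\Phi$ is the sum of the probabilities of the failing histories in the backward light cone of the block. Each history contains $O(W^{12})$ trials. Its probability is a polynomial in $s$, with logarithmic derivative $O(W^{12})$ on $K$. Hence

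$$|\Phi'(s)|\le CW^{12}\big(1-\Phi(s)\big)\to0\qquad(W\to\infty). \tag{13}$$

The same representation shows that $\tilde p$ is a polynomial.

Suppose $s=p$, so that $du/ds>0$. Let $\tau$ be the value of $u$ at the midpoint of $J$. By the law of large numbers, we can fix $h$ so that $B<1/2$ at the left end of $J$ and $B>3/4$ at its right end. The derivative $dB/ds$ has a positive minimum on $K$.

By (12) and (13), $\tilde p\to B$ and $\tilde p\,'\to dB/ds$ uniformly on $K$ as $W\to\infty$. For large $W$, therefore, $\tilde p\,'>0$ on $K$ and $\tilde p$ crosses $\tilde p_c$ inside $J$.

If $s=q$, then $du/ds<0$, and the same argument gives a decreasing $\tilde p$. In either case, requiring fewer than $\tau h$ zeros replaces $B$ by $1-B$ and gives the opposite direction. Theorem 1 is proved. ∎

### F. Phases of prescribed shape

If the exact mapping is not required, much simpler patterns suffice, and they work throughout $\mathcal S$. Distances in the $(p,q)$ plane are taken in the maximum norm.

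**Theorem 2.** Let $K\subset\mathcal S$ be any nonempty compact set and let $\delta>0$. There is a pattern that percolates at every point of $K$, and has $\tilde\rho(k)\le2^{-k}$ at every point farther than $\delta$ from $K$.

*Proof.* Take $\lambda$ from Lemma 2 for $K$, and put $X=2W+2$, $T=2\lambda W$. The *halves* of a block are the intervals $|i\pm X/2|\le W$. Call a node active if:

- both halves hold at least $W^{1/2}$ particles at time $T$;
- the sites $|i|<X-1$ perform at least $W^{1/2}$ trials of kind 1 and at least $W^{1/2}$ of kind 2;
- the success frequencies $(\hat p,\hat q)$ in the first $W^{1/2}$ trials of these two kinds lie within $\delta/2$ of $K$.

Trials are ordered by time and then by position. The outcomes of successive trials of one kind can be read from an i.i.d. sequence. By Hoeffding's inequality, given the past, the probability that enough trials occur and $(\hat p,\hat q)$ is farther than $\delta/2$ from $(p,q)$ is at most $4\exp(-\delta^2W^{1/2}/2)$.

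Suppose $(p,q)$ is farther than $\delta$ from $K$. For large $W$, each node is then active with conditional probability below $1/4$, given the preceding rows. There are $2^k$ backward paths from a node of row $k$, so $\tilde\rho(k)\le2^{-k}$.

Suppose $(p,q)\in K$, and that one half of a block initially holds $W^{1/2}$ particles. This is so whenever the node has an active ancestor. Lemma 2(b) gives the first condition w.o.p. Together with steering, it gives $cW^{3/4}$ isolated particles at time $\lambda W+1$, and hence the second condition. Hoeffding's inequality gives the third.

Given the past, the activities in a row have dependence range at most $\lambda+2$, since influence travels at speed at most one. For large $W$, Ref. [14] shows that the connected nodes dominate site DP with parameter $0.99$, started from an independent row of positive density. The pattern therefore percolates. ∎

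In particular, every segment in $\mathcal S$, however short, meets the phase boundary of some pattern.

## IV. CONCLUSION AND DISCUSSION

The infinite cascade conjectured in Refs. [3,4] exists in the replication model. Theorem 1 gives infinitely many distinct continuous transitions, dense in $\mathcal R$, and identifies their universality class by an equality of laws. For this family, it proves the conclusion of the extended Janssen–Grassberger conjecture. In the monotone sector the critical points fill the interior of the active phase densely, right up to its boundary.

Theorem 2 extends the cascade to $\mathcal S$. By Lemma 1(b), this set includes a strip next to $q=1$ that reaches small $p$, where Ref. [4] finds the dipole and quadrupole phases. The theorem also shows that the position of a hidden critical line is a property of the chosen pattern, since any position in $\mathcal S$ can be approximated. Comparisons between landscapes should therefore use a family of patterns fixed in advance.

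The results have three limitations:

- The blocks of Theorem 1 are finite but very large. The DP class of the five small patterns of Ref. [4] remains a numerical finding.
- The exact mapping is proved on rational horizontal and vertical segments in $\mathcal R$. It does not reach small $p$, because a colony advances with probability $\kappa<p$.
- We have not shown that $\mathcal S$ covers the interior of the active phase in the non-monotone sector.

## APPENDIX A: Finite-size criterion and growth estimates

### Proof of Lemma 1(a)

We adapt Durrett's edge-speed argument [7]. For additive $y$, give each site $(i,t+1)$ an independent random set of incoming bonds from the sites $i-1,i,i+1$ at time $t$:

| Open bonds | none | vertical only | vertical and left | vertical and right | all three |
|---|---|---|---|---|---|
| Probability | $1-y_1$ | $y_1-y_3$ | $y_3-y_2$ | $y_3-y_2$ | $2y_2-y_3$ |

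The set $\eta^A_t$ reached from $A$ along open bonds is the $y$-process started from $A$. Opening all three bonds of each site with an additional probability $\varepsilon$ gives the $y'$-process, which is thus additive too.

*The edge speed of $y'$ is positive.* Let $r_t=\max\eta_t^{(-\infty,0]}$. The subadditive ergodic theorem, applied as in [7, Sec. 3], gives

$$r_t/t\to v(y)=\lim_{t\to\infty}\langle r_t\rangle/t\in[-\infty,1]\quad\text{almost surely}.$$

By reflection symmetry, the density started from the full lattice is at most $2\Pr(r_t\ge0)$. Since $y$ is active, $v(y)\ge0$.

Let $A\subset(-\infty,z-1]$ be infinite. Adding the particle $z$ raises the expected right edge by

$$\big\langle(\max\eta_t^{\{z\}}-\max\eta_t^A)^+\big\rangle\ge\big\langle(\max\eta_t^{\{z\}}-\max\eta_t^{(-\infty,z-1]})^+\big\rangle=1. \tag{A1}$$

The equality follows from translation invariance.

Switch the time steps from $y$ to $y'$ one at a time, beginning with the first. Switching step $n$ removes no particle. With probability $\varepsilon(1-y_2)$ it adds the particle $r_{n-1}+1$, to the right of all the others. By (A1), each switch raises $\langle r_t\rangle$ by at least $\varepsilon(1-y_2)$. Thus $v=v(y')>0$. From now on we use $y'$.

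*A long run reproduces the full process.* Let $R_t$ be the right edge started from $(-\infty,\ell]$, and $L_t$ the left edge started from $[-\ell,\infty)$. Since $v>0$, the event that $L_t<0<R_t$ for all $t$ has probability tending to one as $\ell\to\infty$. On this event,

$$\eta^{\mathbb Z}_t\cap[L_t,R_t]\subset\eta_t^{[-\ell,\ell]}. \tag{A2}$$

To see this, note that two open paths that cross without meeting are joined by open vertical bonds. A site on the left side of (A2) is therefore reached from both half-lines. It has open bonds from sites $z_1\le R_{t-1}$ and $z_2\ge L_{t-1}$ of $\eta^{\mathbb Z}_{t-1}$. Since $|z_1-z_2|\le2$, one of them lies in $[L_{t-1},R_{t-1}]$. Induction gives (A2).

*The full process contains long runs.* The law of $\eta_t^{\mathbb Z}$ decreases to the maximal stationary law, which is translation invariant and has positive density. This law gives no weight to the empty configuration. Otherwise, conditioning on nonemptiness would give a stationary law of larger density.

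By steering and stationarity, it almost surely contains runs of $2\ell+1$ particles. The probability that $\eta^{\mathbb Z}_t$ has such a run in a given interval of length $2D$ therefore tends to one as $D\to\infty$, uniformly in $t$.

Let $G$ consist of the words containing such a run, and put $H=\lceil6/v\rceil D$. With probability tending to one, $[L_H,R_H]\supset[-3D,3D]$. The ratio $H/D$ is fixed. Choosing first $\ell$ and then $D$ large, (A2) gives the criterion for $y'$. The set $G$ is closed under adding particles, so the criterion also holds for $x\ge y'$. ∎

### Proof of Lemma 1(b)

First let $q=1$. If an interval is empty at time $t+1$, then at time $t$ it was either full, or empty together with its two outer neighbors.

Take $H=D$, and let $G$ be all words containing a particle. If a target interval is empty at time $H$, trace it backward, extending it by one site on each side at every step. Its extension at time 0 contains a particle. So at some step the corresponding interval, of at least $2D$ sites, was full and died completely.

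The failure probability is thus at most $2D(1-p_0)^{2D}$ for $p\in[p_0,1]$. This is below $\epsilon_1$ for large $D$. The finitely many probabilities in the criterion are polynomials in $(p,q)$, so the inequality persists for $q$ near 1, uniformly in $p$. ∎

### Proof of Lemma 2

By openness and compactness, it suffices to treat a neighborhood on which one choice of $D,H,G$ works.

For $j+k$ even, call the window $[(j-1)D,(j+1)D)$ *good* at time $kH$ if it carries a word of $G$. Call $(j,k)$ *open* if its window is not good, or if both successor windows are good.

Applying Ref. [14] row by row, the open sites dominate independent sites of density $0.99$. These dominate directed bond percolation $\zeta$ with parameter $0.9$, because a site has at least one open outgoing bond with probability $0.99$. In this coupling, every window reached from a good window is good.

We use two estimates for supercritical bond percolation:

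$$\Pr(\zeta^A\text{ dies out})\le Ce^{-c|A|},\qquad \Pr\big(\zeta^{\{0\}}_k\ne\emptyset,\ \zeta^{\{0\}}_k\cap F=\emptyset\big)\le Ce^{-c|F|}. \tag{A3}$$

Here $F$ is any set of sites of row $k$ with $|j|\le ck$. The first estimate is in [7, Sec. 10]. The second follows from three facts in [7, Secs. 3, 8, 11]:

- Between its edges, a surviving cluster agrees with the process started from the full row.
- The probability that it survives with its edges not enclosing $[-ck,ck]$ is exponentially small in $k$.
- By duality, the full process misses $F$ with probability at most $\Pr(\zeta^F\text{ dies out})$.

*Part (b).* By steering, w.o.p. the initial particles produce $cW^{1/2}$ good windows in $[-2W,2W]$ at a bounded multiple of $H$. By the first estimate in (A3), w.o.p. one of them starts a surviving cluster.

Choose $\lambda$ large, and let $kH$ be the last multiple of $H$ not exceeding a time $t\in[\lambda W,2\lambda W]$. By the second estimate and a union bound, w.o.p. every group of $W^{1/8}$ consecutive windows in $[-3W,3W]$ contains a good one at time $kH$.

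Each interval of length $W^{1/4}$ then holds at least $cW^{1/8}$ particles. These survive in place until $t$ independently, each with probability at least $x_1^H$. A union bound over times and intervals proves (b).

*Part (a).* With probability at least $c$, the particle produces a good window whose cluster survives. The same argument then gives $cW^{7/8}$ particles at time $W$, apart from an event of vanishing probability. ∎

## APPENDIX B: Success probability

We prove (12), using the external lists from the proof of Lemma 4. Let the procedure borrow an independent ticket whenever it has none. The colonies then dominate the $y'$-process, as in Sec. III B. It suffices to show that w.o.p. the other conditions of success hold and nothing is borrowed.

*Sources.* By (8), Lemma 3 and the Chernoff bound, w.o.p. the sources supply the $h$ symbols to be set aside and at least $cW^3$ tickets.

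*Seeds.* By Lemma 2(a), each of the $W$ seeds independently has probability at least $c$ of producing a colony with $W^{1/2}$ particles at time $t_0$. So w.o.p. a colony is kept. Shift coordinates so that $o=0$. The colony then lies in $[-W,W]$.

*Spreading.* Put $t_n=t_0+n\lambda W$ and $I_a=aW+[-W,W]$ for $-W^5\le a\le9W^5$. Suppose $I_a$ holds at least $W^{1/2}$ colony particles at time $t_n$. By Lemma 2(b), w.o.p. the colony has no gap in $aW+[-3W,3W]$ during $[t_{n+1},t_{n+2}]$. The confinement in step 3 plays no role here, because the backward light cone of this region, down to $t_n$, lies inside $[-X/4,5X/4]$.

In particular, $I_{a-1}$, $I_a$ and $I_{a+1}$ each hold at least $W^{1/2}$ colony particles at time $t_{n+1}$. There are more than $9W^5+2$ such periods before $T$. By induction and a union bound, w.o.p. the colony has:

- no gap in $[-3W,3W]$ at any time $t_1\le t\le T$;
- no gap in $[-X/8-3W,\;9X/8+3W]$ at times $T-1$ and $T$.

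*Tickets.* At each odd time $t\in[t_1,T-3]$, select $W^{3/4}$ colony particles in $[-2W,2W]$ at mutual distances at least $W^{1/4}$. By steering and (8), w.o.p. at least $cW^{3/4}$ of them become isolated at time $t+1$ and start flickers. These flickers lie inside the hull and are collected. W.o.p. every such batch yields at least four tickets, which covers two time steps.

At most $2W^2+2\lambda W+8$ tickets are spent before the first batch arrives. The sources cover this amount, so nothing is borrowed.

*Richness.* At time $T-1$, each subinterval of $[-X/8,9X/8]$ with $2W^5+1$ sites contains at least $cW^4$ particles that are more than $3W$ apart and away from its ends. By steering, w.o.p. a positive fraction of them are isolated at time $T$. This number exceeds $W^3+W$. The hull covers the required range by the spreading estimate. A final union bound gives (12), uniformly on $K$. ∎
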